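\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathcal{P}_{4,5}}
\newcommand{\PD}{\mathcal{P}^{\circ}_{4,5}}
\newcommand{\HH}{\mathcal{H}}

\title{Multiple DP-coloring of planar graphs without cycles of length 4 or 5: two partial results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steinberg's conjecture is false: a planar graph without cycles of length 4 or 5 need not be 3-colorable. X.~Xu and Zhu stated that every such graph is $(7m,2m)$-DP-colorable for all $m$. We sought a simpler proof of this statement, but \emph{we do not prove it at full strength}. An identification in their argument can create a 5-cycle, so that argument is incomplete, and we could not repair it. We give short, self-contained proofs of two weaker results. These graphs are $(7m,2m)$-DP-colorable when their triangles are vertex-disjoint, and they are always $(15m,4m)$-DP-colorable.
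\end{abstract}

\section{Introduction}

Let $\PP$ be the family of planar graphs, connected or not, with no cycle of length 4 or 5. Steinberg conjectured in 1976 that its members are 3-colorable. Borodin, Glebov, Raspaud and Salavatipour \cite{BGRS} confirmed this when cycles of length 6 and 7 are excluded too, but Cohen-Addad, Hebdige, Kr\'al', Li and Salgado \cite{CHKLS} found a counterexample in general.

Multiple coloring measures how badly the conjecture fails. Dvo\v{r}\'ak and Hu \cite{DH} showed that graphs in $\PP$ are $(11,3)$-colorable. According to \cite{XZ}, Wang \cite{W} improved this to $(7,2)$; we have not examined his proof. Rolek and Scemama \cite{RS} announced a bound on the fractional chromatic number when no two triangles meet. For lists, R.~Xu and Zhu \cite{RXZ} constructed graphs in $\PP$ that are not $(3m+\lfloor\frac{m-1}{12}\rfloor,m)$-choosable.

We work with DP-coloring, the generalization of list coloring due to Dvo\v{r}\'ak and Postle \cite{DP}. Its multiple version comes from \cite{BKZ}.

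\begin{definition}
An \emph{$a$-cover} $\HH=(L,M)$ of a graph $G$ consists of disjoint $a$-sets $L(v)$ of colors, for $v\in V(G)$, and a matching $M_{uv}$ between $L(u)$ and $L(v)$ for every edge $uv$. For $g:V(G)\to\mathbb N$, an \emph{$(\HH,g)$-coloring} chooses a $g(v)$-subset $\phi(v)$ of each $L(v)$ so that no two chosen colors are matched. The graph is \emph{$(a,b)$-DP-colorable} if it has an $(\HH,b)$-coloring for every $a$-cover $\HH$.
\end{definition}

The main theorem of X.~Xu and Zhu \cite{XZ} states that all graphs in $\PP$ are $(7m,2m)$-DP-colorable. Its proof breaks down at 4-vertices that lie in two triangles, as Section~\ref{sec-gap} shows by an example. We know no counterexample to the statement itself. Let $\PD$ consist of the graphs in $\PP$ whose triangles are pairwise vertex-disjoint. We prove the following.

\begin{theorem}\label{th-main}
Let $m$ be a positive integer.
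\begin{itemize}
\item[(a)] Every graph in $\PD$ is $(7m,2m)$-DP-colorable.
\item[(b)] Every graph in $\PP$ is $(15m,4m)$-DP-colorable.
\end{itemize}
\end{theorem}

Part (a) is a corrected and shortened form of the argument in \cite{XZ}. The precolored outer cycle, the configurations without flags, the two discharging rules and the proof of Lemma~\ref{lem-seven}(i) come from that paper. We treat its double claw by list coloring a 4-cycle, and we replace its case analysis of the boundary by a direct count.

Part (b) uses no identification. Instead, the induction demands extra colors at a vertex, and the face opened by the deletion pays for this demand. Colorings with extra colors at selected vertices were used in \cite{DH5}. In one case we keep part of an inductively obtained color set and choose the rest again. We take this device from Hu and R.~Xu \cite{HX}, who proved that triangle-free planar graphs are $(15m,4m)$-choosable.

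We use the following terminology. A \emph{$k$-vertex} has degree $k$. A vertex or edge is \emph{triangular} if it lies in a triangle; in $\PP$ no edge lies in two triangles. A neighbor $u$ of $v$ is an \emph{isolated neighbor} if $uv$ is not triangular. A vertex of a plane graph is \emph{external} if it lies on the unbounded face, and \emph{internal} otherwise.

We may assume that all matchings of a cover are perfect, and we name the colors of each vertex $1,\dots,a$. An edge is \emph{straight} if it matches colors with equal names. The edges of any given tree can be made straight by renaming. A color is \emph{available} at $v$ if it is not matched to a color chosen at a neighbor of $v$.

\section{Extending a coloring of the outer cycle}

Both parts of Theorem~\ref{th-main} are proved in a form suited to induction.

\begin{theorem}\label{th-a}
Let $G\in\PD$ be a plane graph whose unbounded face is bounded by a cycle $D$ with $|D|\le7$, and let $\HH$ be a $7m$-cover of $G$. Then every $(\HH,2m)$-coloring of $G[V(D)]$ extends to $G$.
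\end{theorem}

\begin{definition}
A \emph{flag} at a vertex of a plane graph is a short arc that starts at the vertex and otherwise lies in a face. For a cycle $C$, put
\[
\ell(C)=|C|-2\cdot(\text{number of flags that start on $C$ and lie inside $C$}).
\]
A \emph{flagged graph} is a plane graph in $\PP$, with at most one flag at each vertex, such that
\begin{itemize}
\item the flagged vertices are pairwise non-adjacent and have degree at most 3;
\item $\ell(C)=3$ for every triangle $C$, and $\ell(C)\ge6$ for every other cycle $C$.
\end{itemize}
A cycle $C$ is \emph{good} if $\ell(C)\le7$.
\end{definition}

A subgraph of a flagged graph is again a flagged graph, and its cycles keep their values of $\ell$.

\begin{theorem}\label{th-b}
Let $G$ be a flagged graph whose unbounded face is bounded by a good cycle $D$, and let $\HH$ be a $15m$-cover of $G$. Put $g(v)=5m$ if $v$ is flagged and $g(v)=4m$ otherwise. For every $(\HH,g)$-coloring of $G[V(D)]$, some $(\HH,g)$-coloring of $G$ agrees with it, except possibly at flagged 3-vertices of $G$.
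\end{theorem}

To deduce Theorem~\ref{th-main}, draw a new triangle $D$ around the given graph, color $D$ greedily, and use no flags.

Section~\ref{sec-trees} contains the coloring lemmas, and Section~\ref{sec-prep} sets up a minimal counterexample to either theorem. Section~\ref{sec-red} excludes four configurations from it. Section~\ref{sec-dis} shows that one of them must occur.

\section{Multiple coloring of some small trees}\label{sec-trees}

We shall color stars and double stars with straight edges. It suffices to choose sets for the centers that leave enough colors for the leaves, so we state the lemmas in terms of sets.

\begin{observation}\label{obs}
Let $k\le b$. If three subsets of an $n$-set have size at least $b$ each and total size at least $n+k$, then they have $b$-subsets whose union has size at most $3b-k$.
\end{observation}

\begin{proof}
Let $\mu(c)$ be the number of the sets that contain $c$. Since $\sum_c(\mu(c)-1)\ge k$, some set of at most $k$ colors already contributes at least $k$ to this sum. Keep these colors in all sets that contain them, and complete the subsets arbitrarily.
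\end{proof}

A $2m$-set $P$ \emph{spares} a $3m$-set $S$ if $|P\cap S|\le m$. A leaf with list $S$ can then be colored after its neighbor receives $P$.

\begin{lemma}\label{lem-seven}
Let $S_1,\dots,S_5$ be $3m$-sets.
\begin{itemize}
\item[(i)] Every $5m$-set $U$ has a $2m$-subset sparing $S_1,S_2,S_3$.
\item[(ii)] Every $7m$-set $U$ has a $2m$-subset sparing $S_1,\dots,S_5$.
\item[(iii)] Any $5m$-sets $U,U'$ have disjoint $2m$-subsets $P,P'$ such that $P$ spares $S_1,S_2$ and $P'$ spares $S_3,S_4$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) and (ii) we may assume that every $S_i$ lies in $U$.

(i) Choose $m$-sets $A\subseteq S_1\cap S_2$, then $B\subseteq U\setminus(A\cup S_3)$, and then $A_i\subseteq S_i\setminus(A\cup B)$ for $i=1,2$. Take a $2m$-subset of $U\setminus(A\cup A_1\cup A_2)$ that contains $B$.

(ii) Let $\mu(c)$ be the number of sets $S_i$ containing $c$, and call $c$ \emph{rare} if $\mu(c)\le2$. A rare color lies outside $S_i\cup S_j$ for $\binom{5-\mu(c)}2\ge9-3\mu(c)$ pairs $\{i,j\}$. For the other colors, $9-3\mu(c)\le0$. There are ten pairs and $\sum_{c\in U}(9-3\mu(c))=18m$. So we may assume that some $m$-set $B$ of rare colors avoids $S_1\cup S_2$.

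The sets $S_i\setminus B$, for $i=3,4,5$, have total size at least $7m$ and lie in the $6m$-set $U\setminus B$. By Observation~\ref{obs}, they have $2m$-subsets whose union $W$ has size at most $5m$. Take a $2m$-subset of $U\setminus W$ that contains $B$.

(iii) Give the vertices of a 4-cycle the lists $U\setminus S_1$, $U'\setminus S_3$, $U\setminus S_2$, $U'\setminus S_4$, in this order. Each has size at least $2m$. We can choose $m$ colors from each list so that adjacent choices are disjoint \cite{TV}. Indeed, orient the cycle cyclically and process the colors one by one. Among the vertices that have the current color in their list and still need colors, give it to an independent set containing the successor of every vertex passed over. A vertex is then passed over at most $m$ times.

The unions of opposite choices are disjoint sets $A\subseteq U$ and $A'\subseteq U'$ of size at most $2m$. Enlarge $A$ to a $2m$-set $P\subseteq U\setminus A'$, and then $A'$ to a $2m$-set $P'\subseteq U'\setminus P$.
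\end{proof}

For Theorem~\ref{th-b}, a \emph{restriction} on a $4m$-set $P$ is a condition of one of two types:
\[
\text{I: } |P\setminus S|\ge m \text{ for a given $7m$-set $S$};\qquad
\text{II: } |P\setminus Q|\ge 2m \text{ for a given $4m$-set $Q$}.
\]

\begin{lemma}\label{lem-fifteen}
Let $U$ be a set of colors.
\begin{itemize}
\item[(i)] If $|U|\ge9m$, any three restrictions are satisfied by some $4m$-subset of $U$.
\item[(ii)] If $|U|\ge15m$, the same holds for five restrictions.
\item[(iii)] If $|U|\ge11m$, then for any two restrictions there is $K\subseteq U$ with $|K|\le2m$ such that every set $U'\supseteq K$ of size at least $6m$ has a $4m$-subset satisfying both.
\item[(iv)] If $|U|\ge11m$ and $|N|=5m$, any two restrictions are satisfied by a $4m$-set $P\subseteq U$ with $|P\cap N|\le m$.
\end{itemize}
\end{lemma}

\begin{proof}
We can meet a restriction by a \emph{pick}: we put into $P$ either $m$ colors outside $S$ or $2m$ colors outside $Q$. We can also \emph{remove} it, by forbidding $4m$ colors of $S$ or $2m$ colors of $Q$. Once the picks are made, $P$ is filled up to size $4m$.

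(i) If at most one restriction has type II, make three picks. If exactly two do, take $m$ colors outside $Q_1\cup Q_2$, and then $m$ further colors for each restriction. If all three do, remove one and make two picks.

(ii) If all restrictions have type I, remove one and make four picks. Otherwise remove two of them by forbidding at most $6m$ colors, and apply (i).

(iii) Let $K$ be the union of the picks of type I. The picks of type II can be made in $U'$.

(iv) As $|U\setminus N|\ge6m$, the picks of type II and the filling can avoid $N$. This suffices unless both restrictions have type I. In that case, if some $U\setminus S_i$ has $m$ colors outside $N$, make its pick there. Otherwise both sets $U\setminus S_i$ have more than $3m$ colors in $N$. They then share $m$ colors, and one pick serves both.
\end{proof}

\section{Outline of the proofs and some preparations}\label{sec-prep}

\subsection{A minimal counterexample}

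Suppose that Theorem~\ref{th-a} or Theorem~\ref{th-b} fails, and let $G$ be a counterexample to that theorem with $|V(G)|+|E(G)|$ minimum. For Theorem~\ref{th-a}, regard $G$ as a flagged graph without flags. Clearly $G$ has an internal vertex. We shall delete a small tree of internal vertices, color the rest by minimality, and finish with Section~\ref{sec-trees}. When this leaves too few colors, we first identify two vertices (Lemma~\ref{lem-id}) or add a flag (Lemma~\ref{lem-flag}).

\begin{lemma}\label{lem-good}
No good cycle other than $D$ has a vertex inside it. Consequently, every triangle other than $D$ bounds a face, and $D$ has no chord.
\end{lemma}

\begin{proof}
Suppose that $C\ne D$ is good and has a vertex inside. Apply minimality first to the graph obtained by deleting the vertices inside $C$, and then to the subgraph $G_C$ drawn in the closed disc bounded by $C$. On $C$, the second step can change only flagged 3-vertices of $G_C$. All edges at such a vertex belong to $G_C$, so we obtain the required coloring of $G$, a contradiction.

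A chord would split $D$ into cycles with $\ell(C_1)+\ell(C_2)=\ell(D)+2\le9$. Both would be good, and one would have a vertex inside.
\end{proof}

\begin{lemma}\label{lem-id}
In the case of Theorem~\ref{th-a}, let $uvw$ be a triangle with $u,v$ internal and $d(v)\ge4$. Let $u,w,v_1,v_2,\dots$ be the neighbors of $v$ in cyclic order, and let $vw$ and $vv_2$ be straight. If $Z$ is a set of internal vertices with $u,v\in Z$ and $w,v_2\notin Z$, then the coloring of $D$ extends to a coloring $\phi$ of $G-Z$ with $\phi(w)=\phi(v_2)$.
\end{lemma}

\begin{proof}
We claim that $w$ and $v_2$ are at distance at least 6 in $G-Z$. A shorter path forms, with $v$, a cycle $C\ne D$ of length at most 7 that avoids $u$. The edge $vv_1$ is not triangular, because $v$ lies in only one triangle. If it were a chord of $C$, it would split $C$ into two cycles of length at least 6, which is impossible. So $C$ avoids $v_1$ as well. Then $u$ and $v_1$ lie on different sides of $C$, contrary to Lemma~\ref{lem-good}.

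Identify $w$ and $v_2$ in $G-Z$ along the deleted path $wvv_2$, and identify their colors of equal name. By the claim, this creates no loop, parallel edge or cycle of length at most 5. It does not change the graph induced on $V(D)$, since $D$ has diameter at most 3. The triangles remain disjoint, since $w$ lies in no triangle of $G-Z$. Minimality now gives the coloring.
\end{proof}

\begin{lemma}\label{lem-flag}
In the case of Theorem~\ref{th-b}, let $Z$ be a set of internal vertices. Let $v\notin Z$ be an internal 4-vertex with a neighbor $u\in Z$ and with no flagged neighbor. Then $G-Z$, with a new flag at $v$ drawn along the deleted edge $vu$, is a flagged graph.
\end{lemma}

\begin{proof}
Only the condition on cycles needs proof. If the new flag lies inside a cycle $C$ of $G-Z$ through $v$, then $u$ lies inside $C$, and $C\ne D$. By Lemma~\ref{lem-good}, $\ell(C)\ge8$ before the flag is added, so $\ell(C)\ge6$ afterwards.
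\end{proof}

\subsection{Why the identification fails when triangles meet}\label{sec-gap}

This subsection is not used in the proofs. Let $v$ be a 4-vertex with neighbors $u,w,v_1,v_2$ in cyclic order, where $uvw$ and $vv_1v_2$ are both triangles. Suppose that the face between $vw$ and $vv_1$ is a hexagon $vwabcv_1$. Deleting $u,v$ and identifying $w$ with $v_2$ creates the 5-cycle $wabcv_1$.

The proof of \cite[Lemma 7]{XZ} rules out new 5-cycles by asserting that the corresponding 7-cycle avoids the other two neighbors of $v$, and is therefore separating. Here the 7-cycle $vwabcv_1v_2$ passes through $v_1$ and encloses no vertex. Yet \cite[Lemma 12]{XZ} applies the identification to such vertices, and the discharging there depends on that case.

This situation can be forced. Choose six edges of the dodecahedron, one on each face, namely the edges that avoid the vertices of an inscribed cube. Subdivide each of them once and take the line graph. The result is a plane graph with 36 vertices, 20 triangular faces and 12 hexagonal faces. It has no 4-cycle, no 5-cycle and no separating cycle of length at most 7. Its twelve 3-vertices form six adjacent pairs, and every other vertex is a 4-vertex in two triangles. The only reduction of \cite{XZ} that applies to it is the one above, and each application creates a 5-cycle.

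\section{Reducible configurations}\label{sec-red}

A vertex is \emph{light} if it is an internal, unflagged 3-vertex. An internal, unflagged vertex of degree 3 or 4 is \emph{poor} if it lies in exactly one triangle and all its isolated neighbors are light.

\begin{lemma}\label{lem-red}
The graph $G$ contains none of the following.
\begin{itemize}
\item[(C1)] An internal vertex of degree at most 2.
\item[(C2)] An internal, non-triangular vertex $v$ that is a 4-vertex with at least three light neighbors, a 5-vertex with five light neighbors, or a flagged vertex with three triangular light neighbors.
\item[(C3)] A triangle $uvw$ in which $u$ is poor and $v$ is internal with $d(v)\le4$.
\item[(C4)] A triangle $uvw$ in which $u$ is poor and $v$ is an internal 5-vertex with three light isolated neighbors.
\end{itemize}
\end{lemma}

A vertex as in (C1) can be colored last. For (C2), let $Z$ consist of $v$ and three, five or three of its light neighbors, respectively. For (C3), let $Z$ consist of $u$, $v$ and the isolated neighbors of $u$. For (C4), add the isolated neighbors of $v$ to this set.

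Since $G\in\PP$, in each case $G[Z]$ is a tree of diameter at most 3, and
\begin{equation}\label{eq-one}
\text{no vertex outside $Z$, other than $w$, has two neighbors in $Z$.}
\end{equation}
We may therefore make straight all edges with an end in $Z$, except $uw$.

\begin{proof}[Proof of Lemma~\ref{lem-red} for Theorem~\ref{th-a}]
A light leaf of the deleted tree always has at least $3m$ available colors.

For (C2), color $G-Z$ and apply Lemma~\ref{lem-seven}(i) or (ii).

For (C3), color $G-Z$, using Lemma~\ref{lem-id} if $d(v)=4$. Then $v$ has at least $3m$ available colors and $u$ has $5m$. Apply Lemma~\ref{lem-seven}(i) with center $u$.

For (C4), name the neighbors of $v$ as in Lemma~\ref{lem-id}, and apply that lemma to $Z\setminus\{v_2\}$. Each of $u,v$ then has $5m$ available colors and at most two uncolored leaves. Apply Lemma~\ref{lem-seven}(iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-red} for Theorem~\ref{th-b}]
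First consider (C2) with $v$ flagged, and color $G-Z$. The two colored neighbors of each leaf are adjacent, so at most one of them is flagged. Hence each leaf has at least $6m$ available colors. By Observation~\ref{obs}, the three leaves can be colored with at most $10m$ colors in total. This leaves $5m$ colors for $v$.

In (C3) and (C4) we may assume that $w$ is unflagged. Indeed, a flagged $w$ has degree at most 3 and two internal neighbors, so it is internal. Exchanging $v$ and $w$ then gives an instance of (C3) whose third vertex is unflagged.

Suppose that the vertices outside $Z$ are colored. A flagged vertex $z\notin Z$ with a neighbor in $Z$ has at most two colored neighbors, and they are unflagged. So it has a $7m$-set $S_z$ of available colors, which we choose to contain its present colors. We may recolor $z$, since it has degree 3 if it lies on $D$. By \eqref{eq-one}, and because flagged vertices are non-adjacent, these recolorings do not interfere with each other. Thus $z$ only requires its neighbor in $Z$ to use at most $2m$ colors of $S_z$.

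Now let $y$ be a light leaf of $G[Z]$, joined by a non-triangular edge to a center that is to receive a $4m$-set $P$. At most one restriction on $P$ is needed to ensure that $y$ can be colored.
\begin{itemize}
\item If $y$ has no flagged neighbor, it has $7m$ available colors. This gives a restriction of type I.
\item Suppose that $y$ has exactly one flagged neighbor $z$. Its other colored neighbor leaves it $11m$ colors, among them a $4m$-set $Q$ disjoint from $S_z$. If $|P\cap Q|\le2m$, give $y$ a $2m$-subset of $Q\setminus P$ and $2m$ more of these $11m$ colors outside $P$. This gives a restriction of type II.
\item If $y$ has two flagged neighbors $z,z'$, no restriction is needed. Among the $11m$ colors outside $P$, choose a $4m$-set with at least $2m$ colors outside $S_z$ and at least $2m$ outside $S_{z'}$.
\end{itemize}

In the remaining cases of (C2), $v$ has at least $10m$ available colors if $d(v)=4$, and $15m$ if $d(v)=5$. Apply Lemma~\ref{lem-fifteen}(i) or (ii).

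In (C3) and (C4), let $U$ be the set of $11m$ colors of $u$ not excluded by $w$. The isolated neighbors of $u$ impose at most two restrictions. There are three cases.

\medskip\noindent
{\bf Case 1.} $d(v)\in\{3,5\}$.

Color $G-Z$, and take $K\subseteq U$ from Lemma~\ref{lem-fifteen}(iii). We color $v$ avoiding $K$. If $d(v)=3$, this is possible because $v$ has at least $7m$ available colors when it is flagged, and at least $6m$ otherwise. If $d(v)=5$, then $v$ has at least $9m$ available colors outside $K$, and Lemma~\ref{lem-fifteen}(i) handles its three leaves. At least $6m$ colors of $U$ remain, including $K$, so $u$ can be colored.

\medskip\noindent
{\bf Case 2.} $d(v)=4$ and $v$ has no flagged neighbor.

Delete $Z\setminus\{v\}$ and flag $v$ by Lemma~\ref{lem-flag}. By minimality, the resulting graph has a coloring, in which $v$ receives a $5m$-set $N$. Give $u$ the set $P$ of Lemma~\ref{lem-fifteen}(iv), and give $v$ a $4m$-subset of $N\setminus P$.

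\medskip\noindent
{\bf Case 3.} $d(v)=4$ and $v$ has a flagged neighbor $z$.

By minimality, $G-(Z\setminus\{v\})$ has a coloring $\phi$. Since $\phi(v)$ avoids the $5m$-set $\phi(z)\subseteq S_z$, it has a $2m$-subset $A$ disjoint from $S_z$. The two neighbors of $v$ other than $u$ and $z$ exclude at most $9m$ colors. So they allow $A$ and a further $4m$-set $Q$.

By Lemma~\ref{lem-fifteen}(i), some $4m$-set $P\subseteq U\setminus A$ satisfies both restrictions at $u$ and has $|P\cap Q|\le2m$. Give $P$ to $u$. Recolor $v$ with $A$ and $2m$ colors of $Q\setminus P$, so that it uses at most $2m$ colors of $S_z$.

\medskip
In every case we finish by coloring the leaves and recoloring the flagged vertices concerned. This contradicts the choice of $G$.
\end{proof}

\section{Discharging}\label{sec-dis}

Let $I$ be the set of internal vertices. Let $t(v)$ be the number of triangles containing $v$, and let $x(v)\in\{0,1\}$ be the number of flags at $v$. The initial charge of $v\in I$ is
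\[
\operatorname{ch}(v)=2d(v)-6-t(v)+2x(v).
\]
Let $p$ be the number of non-triangular edges between $D$ and $I$. For $i=1,2$, let $q_i$ be the number of triangles with exactly $i$ vertices on $D$. Put $k=p+q_1+q_2$.

\begin{claim}\label{cl-total}
$\sum_{v\in I}\operatorname{ch}(v)<-k$.
\end{claim}

\begin{proof}
Let $H=G$ if $k\ge2$, and $H=G-V(D)$ if $k\le1$. By (C1), $H$ has no vertex of degree 0. For a face $f$ of $H$, let $\ell(f)$ be the number of edge sides incident with $f$, minus twice the number of flags in $f$. Euler's formula gives
\begin{equation}\label{eq-euler}
\sum_{v\in V(H)}\bigl(2d_H(v)-6+2x(v)\bigr)+\sum_f\bigl(\ell(f)-6\bigr)\le-12 .
\end{equation}

Each flag lies between two edge sides of its face. Different flags use different sides, because flagged vertices are non-adjacent. Hence $\ell(f)\ge0$ for every face. The boundary of a bounded face $f$ contains a cycle $C_f$ enclosing $f$. The same count, applied to the flags that do not start on $C_f$, gives $\ell(f)\ge\ell(C_f)$.

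By Lemma~\ref{lem-good}, each triangle other than $D$ bounds a face, which contributes $-3$ to \eqref{eq-euler}. Every other bounded face contributes at least 0, with one possible exception: if $D$ is a triangle, a face with $C_f=D$ contributes at least $-3$.

Suppose that $k\ge2$. The vertices of $D$ and the unbounded face together contribute $2(p+2q_1+2q_2)-\ell(D)-6$. The bounded triangular faces contribute $-\sum_{v\in I}t(v)-q_1-2q_2$. We have $\ell(D)\le7$, and $\ell(D)=3$ in the exceptional case. Therefore
\[
\sum_{v\in I}\operatorname{ch}(v)\le1-(2p+3q_1+2q_2)\le1-2k<-k .
\]

Suppose that $k\le1$. The unbounded face of $H$ contributes at least $-6$, so the charges computed in $H$ have sum at most $-6$. Restoring the edge or triangle that meets $D$, if there is one, adds at most 3. The sum is then at most $-3<-k$.
\end{proof}

\subsection{Discharging rules}

\noindent{\bf R1.} A triangular light vertex that is not poor takes 1 from its isolated neighbor.

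\smallskip
\noindent{\bf R2.} A poor vertex takes $\frac12$ from each of the other two vertices of its triangle.

\subsection{The final charges}

By (C3), a triangle contains at most one poor vertex. So every vertex gives at most 1 per isolated neighbor and at most $\frac12$ per triangle. In particular, the vertices of $D$ give at most $k$ in total. By Claim~\ref{cl-total}, the final charges $\operatorname{ch}'$ have negative sum over $I$.

\begin{claim}
$\operatorname{ch}'(v)\ge0$ for every $v\in I$.
\end{claim}

\begin{proof}
By (C1), $d(v)\ge3$. By (C3), $v$ gives nothing under R2 if $d(v)\le4$.
\begin{itemize}
\item[(1)] $v$ is light. It gives nothing under R1, since a triangular light vertex with a light isolated neighbor is poor. Its initial charge is $-t(v)$, and it receives 1 if $t(v)=1$.
\item[(2)] $v$ is flagged. If $t(v)=1$, it has charge 1 and one isolated neighbor. If $t(v)=0$, it has charge 2 and gives at most 2, by (C2).
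\item[(3)] $d(v)=4$. Its charge is $2-t(v)$. If $t(v)=2$, it gives nothing. If $t(v)=0$, it gives at most 2, by (C2). If $t(v)=1$, it gives at most 1 unless it is poor, in which case it gives at most 2 and receives 1.
\item[(4)] $d(v)\ge5$. Then
\[
\operatorname{ch}'(v)\ge2d(v)-6-t(v)-\bigl(d(v)-2t(v)\bigr)-\tfrac12t(v)=d(v)-6+\tfrac12t(v).
\]
This is non-negative unless $d(v)=5$ and $t(v)\le1$. If $t(v)=0$, then (C2) improves the estimate by 1. If $t(v)=1$, then (C4) improves it by at least $\frac12$.\qedhere
\end{itemize}
\end{proof}

This contradiction proves Theorems~\ref{th-a} and~\ref{th-b}, and hence Theorem~\ref{th-main}.

\medskip
If $\PD$ is replaced by $\PP$ in Theorem~\ref{th-a}, the proof of Lemma~\ref{lem-id} remains valid whenever $v$ lies in only one triangle. The full statement of \cite{XZ} therefore lacks a single reduction: (C3), with $7m$ colors, when $v$ is a 4-vertex in two triangles. We leave this case open.

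\end{document}
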